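\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Cok}{\operatorname{Coker}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\et}{\text{\rm \'et}}

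\begin{document}

\title[Curve-tame cohomology via differential forms]{A short proof of the triviality of mod $p$ unramified curve-tame cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Otabe proved that a smooth variety in characteristic $p>0$ whose zeroth Suslin homology is universally trivial has only constant unramified curve-tame classes in mod $p$ \'etale motivic cohomology. We give a short proof, over an arbitrary base field, by working with differential forms. The structure theory of tame cohomology and the Faddeev-type exact sequence used in earlier proofs are replaced by the computation of a single residue, together with the fact that principal units are norms from tame extensions.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the following theorem of Otabe \cite[Theorem 1.2]{Otabe}.

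\begin{thm}(cf.\ \S\ref{sec:pairing})\label{thm:main}
Let $k$ be any field of characteristic $p>0$, and let $X$ be a smooth geometrically connected $k$-variety such that $\deg\colon H_0^S(X_K)\to\Z$ is bijective for all finitely generated extensions $K/k$. Then the pullback
\[
H^{i+1}(k,\Z/p\Z(i))\longrightarrow H^{i+1}_{\ct,\ur}(X/k,\Z/p\Z(i))
\]
is bijective for every $i\ge0$.
\end{thm}

The unramified curve-tame cohomology on the right is recalled in \S\ref{sec:tame}, and the Suslin homology $H_0^S$ in \S\ref{sec:pairing}. The proper case answers a question of Auel--Bigazzi--B\"ohning--Graf von Bothmer \cite[Problem 1.2]{ABBB}.

\begin{cor}(cf.\ \S\ref{sec:pairing})\label{cor:main}
If $X$ is a smooth proper $k$-variety such that $\deg\colon\CH_0(X_K)\to\Z$ is bijective for all extensions $K/k$, then
$H^{i+1}(k,\Z/p\Z(i))\to H^{i+1}_{\ur}(k(X)/k,\Z/p\Z(i))$
is bijective for every $i\ge 0$.
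\end{cor}

We keep the outline of \cite{ABBB} and \cite{Otabe}, which goes back to Merkurjev \cite{Mer} and Kahn \cite{Kahn}: pair cohomology classes with zero-cycles, check the relations by pushing forward to the affine line, and evaluate at the generic point. The difficulty is in the second step. In \cite{Otabe}, it is handled with Kato's $K$-theoretic corestriction \cite{Kato80} and two theorems of Izhboldin and Totaro (cf.\ \cite{Izh}, \cite[Theorems 4.3 and 4.4]{Totaro}). These are the description of tame classes by symbols and residues, and the Faddeev-type exact sequence for a rational function field. Corestriction must then be shown to respect tameness, residues, unramifiedness and specialization, for which the norms of Milnor $K$-theory are used. The last step also appeals to the moving result \cite[Theorem 9.2]{GLL}.

Sandeep--Sawant \cite{SS} axiomatize this argument, taking the case of the affine line as a hypothesis. Over a perfect field, Otabe--R\"ulling--Zhang \cite[Proposition 2.1]{ORZ} show that tame classes form a homotopy invariant presheaf with transfers, which brings them within the scope of Kahn's method. Their proof uses the transfers on the de Rham--Witt complex and, again, the Faddeev-type sequence. Corollary \ref{cor:main} was also obtained by Binda--R\"ulling--Saito \cite{BRS} from the theory of reciprocity sheaves, and by Kai--Otabe--Yamazaki \cite{KOY} from a moving lemma for the Suslin complex. These four papers allow more general coefficients than we do.

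Our proof uses none of the tools just listed. On a normal curve finite over $\A^1_K=\Spec K[t]$, an unramified class is represented by a regular differential form $\omega$. The classical trace $\theta$ of $\omega$ is a polynomial form, and we must compare its values at $0$ and $1$. Their difference is the residue at infinity of $\theta\wedge\dlog(1-1/t)$. If the class is tame, then at each point above infinity it dies in a tame extension, and $1-1/t$ is a norm from that extension. Hence the residue has trivial class.

The individual ingredients are known. The use of a function congruent to $1$ along the boundary comes from the local symbols of Rosenlicht and Serre \cite[Chapter III]{SerreAG}; for absolute differential forms, see Ivorra--R\"ulling \cite{IR}. The cohomological residue for Laurent series, and the annihilation of tame classes by principal units, belong to Kato's work (cf.\ \cite{Kato80}, \cite{Kato89}). Our contribution is the observation that, proved directly on forms, these facts suffice for Theorem \ref{thm:main}. Besides the standard descriptions of the groups in the statement, we quote two general results of algebra: the existence of traces of differential forms (Theorem \ref{thm:Kunz}), and the surjectivity of the norm on principal units in an unramified extension.

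In \S\ref{sec:forms}, we represent cohomology classes by forms and discuss their traces. In \S\ref{sec:tame}, we recall curve-tameness and carry out the residue computation (cf.\ Proposition \ref{prop:key}). In \S\ref{sec:pairing}, we obtain the pairing with Suslin homology and deduce the two statements above.

\section*{Notation}

Rings are noetherian $\F_p$-algebras, and $\Omega^\bullet_A=\Omega^\bullet_{A/\F_p}$ is the algebra of absolute differential forms. A \emph{logarithmic monomial} over $A$ is a form $\dlog b_1\wedge\dots\wedge\dlog b_j$ with $j\ge0$ and $b_1,\dots,b_j\in A^\times$. The letter $\lambda$ always denotes such a form, of the degree required by the context. We put
\[
H^{j+1,j}(Y)=H^{j+1}_{\et}(Y,\Z/p\Z(j))=H^1_{\et}(Y,\Omega^j_{Y,\log}).
\]
Varieties are integral, separated and of finite type over a field, and curves are varieties of dimension one. For a normal $K$-curve $C$, we write $\overline C$ for its normal compactification and $K(C)_w$ for the completion of its function field at a closed point $w\in\overline C$.

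\section{The differential forms and their traces}\label{sec:forms}

On a regular $\F_p$-scheme, the sequence of \'etale sheaves
\[
0\to\Omega^j_{\log}\to\Omega^j\xrightarrow{1-\Phi}\Omega^j/d\Omega^{j-1}\to0
\]
is exact (cf.\ \cite[Proposition 2.8]{Shiho}). Here $\Phi$ is the inverse Cartier operator, which is additive and satisfies $\Phi(a\lambda)=a^p\lambda$. The last two sheaves are quasi-coherent, the last one through Frobenius. Thus, functorially in a regular ring $A$,
\begin{equation}\label{eq:coker}
H^{j+1,j}(A)=\Cok\bigl(1-\Phi\colon\Omega^j_A\to\Omega^j_A/d\Omega^{j-1}_A\bigr).
\end{equation}
We denote the class of a form $\omega$ by $[\omega]$.

\begin{rem}\label{rem:relations}
Over a field $F$, the forms of class zero are generated by the exact forms and the forms $(a^p-a)\lambda$. In particular,
\begin{equation}\label{eq:wedge}
[\omega]=0\quad\Longrightarrow\quad[\omega\wedge\dlog g]=0\qquad(g\in F^\times).
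\end{equation}
Since $\Phi$ is additive, it is enough to let $a\lambda$ run through a family generating the abelian group $\Omega^j_F$. So an additive map on $\Omega^j_F$ factors through $H^{j+1,j}(F)$ once it kills exact forms and takes the same value on $a\lambda$ and $a^p\lambda$ for each member of such a family.
\end{rem}

A ring map is \emph{finite syntomic} if it is finite and flat and its fibres are locally complete intersections. This property is stable under composition and base change, and it holds for every finite flat map between regular rings.

\begin{thm}(Kunz, cf.\ \cite[\S16, Theorem 16.1]{Kunz})\label{thm:Kunz}
To every finite syntomic map $A\to B$ one can attach a degree-preserving additive map $\Tr_{B/A}\colon\Omega^\bullet_B\to\Omega^\bullet_A$ so that the following hold.
\begin{enumerate}
\item[(T1)] The map $\Tr_{B/A}$ is $\Omega^\bullet_A$-linear, and it is the usual trace in degree zero.
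\item[(T2)] It commutes with every base change $A\to A'$. If $B$ is a finite product of $A$-algebras, it is the sum of the traces of the factors.
\item[(T3)] One has $\Tr_{B'/A}=\Tr_{B/A}\circ\Tr_{B'/B}$ when $B\to B'$ is finite syntomic.
\item[(T4)] It commutes with $d$, and $\Tr_{B/A}(\dlog b)=\dlog N_{B/A}(b)$ for $b\in B^\times$.
\end{enumerate}
\end{thm}

We need two consequences. Both are known (for the second, cf.\ \cite[\S16, Exercise 5]{Kunz} and \cite{IR}), and we include their proofs.

\begin{lem}\label{lem:descend}
For a finite field extension $E/F$, the trace of forms induces a homomorphism $\Tr_{E/F}\colon H^{j+1,j}(E)\to H^{j+1,j}(F)$.
\end{lem}

\begin{proof}
We apply Remark \ref{rem:relations} to $\omega\mapsto[\Tr\omega]$, which kills exact forms by (T4). For $b\in E$ and $\lambda$ defined over $F$, it takes the same value on $b\lambda$ and $b^p\lambda$, because $\Tr(b^p)=\Tr(b)^p$. If $E/F$ is separable, these forms $b\lambda$ generate $\Omega^j_E$.

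By (T3), the only other case to consider is $E=F(x)$ of degree $p$, with $x^p=a\in F$. We then need the further generators $cx^m\lambda\wedge\dlog x$, where $c$ and $\lambda$ are defined over $F$ and $0\le m<p$. As $N_{E/F}(x)=a$, we have
\begin{equation}\label{eq:insep}
\Tr\bigl((cx^m)^p\lambda\wedge\dlog x\bigr)=c^pa^m\lambda\wedge\dlog a.
\end{equation}
For $m=0$, this has the same class as $c\lambda\wedge\dlog a=\Tr(c\lambda\wedge\dlog x)$. For $m\neq0$, the form \eqref{eq:insep} is the exact form $\pm d(c^pa^m\lambda/m)$, while
\[
\Tr(cx^m\lambda\wedge\dlog x)=c\lambda\wedge d\Tr(x^m/m)=0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:fibre}
Let $C=\Spec B$ be a normal $K$-curve which is finite over $\Spec K[t]$. For $\omega\in\Omega^j_B$ and $c\in K$, we have
\[
(\Tr_{B/K[t]}\omega)|_{t=c}=\sum_{y\mapsto c}\ord_y(t-c)\,\Tr_{K(y)/K}(\omega|_y)\quad\text{in }\Omega^j_K.
\]
\end{lem}

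\begin{proof}
By (T2), the left side is a sum over the points $y$ above $c$. The term at $y$ is $\Tr_{R/K}(\omega|_R)$, where $R=\mathcal O_{C,y}/(\pi^e)$, $\pi$ is a uniformizer and $e=\ord_y(t-c)$. Put $D=K[x]/(x^e)$. The map $K[x]\to\mathcal O_{C,y}$, $x\mapsto\pi$, is flat. Hence $D\to R$ is finite flat with fibre $K(y)$, and so it is finite syntomic.

We claim that $\Tr_{D/K}\xi=e\,\xi|_{x=0}$ for $\xi\in\Omega^\bullet_D$. By (T1), we may take $\xi=x^m$ or $\xi=x^mdx$. The first case is clear. In the second, both sides vanish: by (T2), the trace comes from $\Omega^1_{\F_p}=0$. Now (T3) and (T2) give
\[
\Tr_{R/K}(\omega|_R)=e\,\bigl(\Tr_{R/D}(\omega|_R)\bigr)\big|_{x=0}=e\Tr_{K(y)/K}(\omega|_y).\qedhere
\]
\end{proof}

\section{The curve-tame classes and the residue at infinity}\label{sec:tame}

For a regular variety $Y$, let $\varepsilon\colon Y_{\et}\to Y_{\Zar}$ be the change of sites, and put
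\[
H^{i+1,i}_{\ur}(Y)=H^0_{\Zar}(Y,R^1\varepsilon_*\Omega^i_{Y,\log}).
\]
This group is contravariant in $Y$. It is the usual \emph{unramified cohomology}: by the Gersten resolution (cf.\ \cite{GS}, \cite[Theorem 4.1]{Shiho}), it injects into the cohomology of the function field, with image the classes that extend over every point of codimension one.

If $C=\Spec B$ is a normal affine curve, then $H^2_{\Zar}(C,-)=0$. So the Leray spectral sequence for $\varepsilon$ and \eqref{eq:coker} give surjections
\begin{equation}\label{eq:represent}
\Omega^i_B\twoheadrightarrow H^{i+1,i}(C)\twoheadrightarrow H^{i+1,i}_{\ur}(C).
\end{equation}

\begin{definition}(cf.\ \cite[\S4]{Otabe})\label{def:tame}
A class over a complete discrete valuation field is \emph{tame} if it vanishes over the maximal tamely ramified extension, or equivalently over some finite tamely ramified Galois extension. An unramified class on a normal $K$-curve $C$ is \emph{tame} if it is tame over $K(C)_w$ for every closed point $w\in\overline C$.

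For a regular $k$-variety $X$, a class $\alpha\in H^{i+1,i}_{\ur}(X)$ is \emph{curve-tame} if $f^*\alpha$ is tame whenever $K/k$ is finitely generated and $f\colon C\to X$ is a $k$-morphism from a normal $K$-curve. These classes form the group $H^{i+1,i}_{\ct,\ur}(X/k)=H^{i+1}_{\ct,\ur}(X/k,\Z/p\Z(i))$.
\end{definition}

\begin{rem}\label{rem:proper}
A class which extends over the valuation ring dies over its strict henselization, and is therefore tame. It follows that classes coming from $k$ are curve-tame. If $X$ is proper, then every $f$ as above extends to $\overline C$, so all unramified classes on $X$ are curve-tame.
\end{rem}

The following proposition is the heart of the proof.

\begin{prop}\label{prop:key}
Let $C=\Spec B$ be a normal $K$-curve which is finite over $\Spec K[t]$. Let $\omega\in\Omega^i_B$ have tame class, and put $\theta=\Tr_{B/K[t]}\omega\in\Omega^i_{K[t]}$. Then $[\theta|_{t=0}]=[\theta|_{t=1}]$ in $H^{i+1,i}(K)$.
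\end{prop}

It rests on two local lemmas.

\begin{lem}\label{lem:norm}
Let $L$ be a complete discrete valuation field and let $\omega\in\Omega^i_L$ have tame class. Then $[\omega\wedge\dlog u]=0$ for every $u\in1+\mathfrak m_L$.
\end{lem}

\begin{proof}
Choose a finite tamely ramified Galois extension $L'/L$ killing $[\omega]$, and let $L_0/L$ be its maximal unramified subextension. The degree $e=[L':L_0]$ is prime to $p$, so $u=u_1^e$ with $u_1\in1+\mathfrak m_L$ by Hensel's lemma. The norm of an unramified extension is surjective on principal units (cf.\ \cite[Chapter V, \S2, Proposition 3]{SerreLF}). Thus $u_1=N_{L_0/L}(g)$ for some $g\in L_0^\times$, and $u=N_{L'/L}(g)$. By (T1) and (T4),
\[
\omega\wedge\dlog u=\Tr_{L'/L}(\omega|_{L'}\wedge\dlog g).
\]
The right side has class zero by \eqref{eq:wedge} and Lemma \ref{lem:descend}.
\end{proof}

Next let $F=K((s))$. Differentiating Laurent series term by term, we attach to every form over $F$ a formal expansion
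\[
\sum_{m\gg-\infty}s^m(\xi_m+\zeta_m\wedge\dlog s),\qquad \xi_m,\zeta_m\in\Omega^\bullet_K.
\]
This is well defined and respects $\wedge$ and $d$ by the universal property of $\Omega^\bullet_F$, since such series form a differential graded algebra with $F$ in degree zero. Let $\res\colon\Omega^{i+1}_F\to\Omega^i_K$ be the map taking the coefficient $\zeta_0$.

\begin{lem}\label{lem:res}
The map $\res$ induces a homomorphism $H^{i+2,i+1}(F)\to H^{i+1,i}(K)$.
\end{lem}

\begin{proof}
The group $\Omega^{i+1}_F$ is generated by the forms
\begin{enumerate}
\item[(a)] $a\lambda$, with $a\in sK[[s]]$ and $\lambda$ defined over $F$;
\item[(b)] $cs^m\lambda$ and $cs^m\lambda\wedge\dlog s$, with $m\in\Z$ and with $c,\lambda$ defined over $K$.
\end{enumerate}
Indeed, given $a_0\,da_1\wedge\dots\wedge da_{i+1}$, write each $a_r$ as a Laurent polynomial plus a tail of sufficiently large valuation, and expand. The term without tails is a sum of forms (b). Every other nonzero term is
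\[
b_0\,db_1\wedge\dots\wedge db_{i+1}=(b_0\cdots b_{i+1})\dlog b_1\wedge\dots\wedge\dlog b_{i+1}
\]
with $b_0\cdots b_{i+1}\in sK[[s]]$, which is of type (a).

We apply Remark \ref{rem:relations} to this family. Exact forms have exact residue, as $\res$ commutes with $d$. The expansion of a logarithmic monomial has no negative powers of $s$, so in case (a) both $a\lambda$ and $a^p\lambda$ have residue zero. In case (b), the residues before and after replacing $cs^m$ by $c^ps^{pm}$ both vanish, unless $m=0$ and $\dlog s$ occurs. They are then $c\lambda$ and $c^p\lambda$, which have the same class.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Put $s=1/t$, $F=K((s))$ and $u=1-s$. As $\overline C\to\bbP^1_K$ is finite, we have $B\otimes_{K[t]}F=\prod_{w\mid\infty}K(C)_w$. Hence (T1) and (T2) give
\[
\theta\wedge\dlog u=\sum_{w\mid\infty}\Tr_{K(C)_w/F}(\omega\wedge\dlog u)\quad\text{in }\Omega^{i+1}_F.
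\]
Since $u$ is a principal unit in each $K(C)_w$, this form has class zero by Lemmas \ref{lem:norm} and \ref{lem:descend}. By Lemma \ref{lem:res}, so does its residue.

Write $\theta=\sum_{m\ge0}t^m\theta_m+\theta'\wedge dt$, with $\theta_m\in\Omega^i_K$ almost all zero. We have $dt\wedge\dlog u=0$ and $\dlog u=-(s+s^2+\cdots)\dlog s$. Therefore
\[
\res(\theta\wedge\dlog u)=-\sum_{m\ge1}\theta_m=\theta|_{t=0}-\theta|_{t=1}.\qedhere
\]
\end{proof}

\section{The pairing with zero-cycles and the main theorem}\label{sec:pairing}

Let $X$ be a smooth geometrically connected $k$-variety and $K/k$ a finitely generated extension. The group $H_0^S(X_K)$ is the quotient of the group $Z_0(X_K)$ of zero-cycles by the differences $\Gamma_0-\Gamma_1$. Here $\Gamma\subset\A^1_K\times_KX_K$ runs through the integral closed subschemes which are finite and surjective over $\A^1_K$, and $\Gamma_c$ is the cycle of the fibre at $t=c$.

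For $\alpha\in H^{i+1,i}_{\ur}(X)$ and $z=\sum n_xx\in Z_0(X_K)$, Lemma \ref{lem:descend} allows us to define
\[
\langle z,\alpha\rangle=\sum_xn_x\Tr_{K(x)/K}(x^*\alpha)\in H^{i+1,i}(K),
\]
where $x^*$ is the pullback along $\Spec K(x)\to X$.

\begin{thm}(cf.\ \cite[\S5]{Otabe})\label{thm:pairing}
If $\alpha$ is curve-tame, then $\langle-,\alpha\rangle$ factors through $H^S_0(X_K)$.
\end{thm}

\begin{proof}
Given $\Gamma$ as above, let $C=\Spec B$ be its normalization and $f\colon C\to X_K$ the projection. Then $\Gamma_c=f_*\Div_C(t-c)$ (cf.\ \cite[Example 1.2.3]{Fulton}). By \eqref{eq:represent}, the pullback of $\alpha$ to $C$ is the class of a form $\omega\in\Omega^i_B$, and this class is tame by assumption. For a closed point $y\in C$ with image $x=f(y)$, (T1) and (T3) give
\[
\langle f_*y,\alpha\rangle=[K(y):K(x)]\Tr_{K(x)/K}(x^*\alpha)=\Tr_{K(y)/K}[\omega|_y].
\]
Summing over the fibre and using Lemma \ref{lem:fibre}, we obtain
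\[
\langle\Gamma_c,\alpha\rangle=\bigl[(\Tr_{B/K[t]}\omega)|_{t=c}\bigr].
\]
By Proposition \ref{prop:key}, the values for $c=0$ and $c=1$ agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $z\in Z_0(X)$ of degree one. For $\gamma\in H^{i+1,i}(k)$, (T1) gives $\langle z,\gamma|_X\rangle=\deg(z)\gamma=\gamma$. This proves injectivity.

Now let $\alpha\in H^{i+1,i}_{\ct,\ur}(X/k)$. Put $K=k(X)$, and let $\eta$ be the $K$-rational point of $X_K$ given by the generic point of $X$. By hypothesis, $\eta=z_K$ in $H^S_0(X_K)$. Since $X$ is geometrically integral, $k(x)\otimes_kK$ is a field for every closed point $x\in X$. So $x_K$ is a single point with this residue field, and (T2) gives $\langle x_K,\alpha\rangle=\langle x,\alpha\rangle|_K$. By Theorem \ref{thm:pairing},
\[
\alpha|_K=\langle\eta,\alpha\rangle=\langle z_K,\alpha\rangle=\langle z,\alpha\rangle|_K.
\]
As $H^{i+1,i}_{\ur}(X)$ injects into $H^{i+1,i}(K)$, the class $\alpha$ is the pullback of $\langle z,\alpha\rangle\in H^{i+1,i}(k)$.
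\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The hypothesis over an algebraic closure of $k$ shows that $X$ is geometrically connected. Since $X$ is proper, we have $H^S_0(X_K)=\CH_0(X_K)$ (cf.\ \cite[Exercise 2.21]{MVW}). Theorem \ref{thm:main} and Remark \ref{rem:proper} therefore give $H^{i+1,i}(k)\xrightarrow{\simeq}H^{i+1,i}_{\ur}(X)$. The group $H^{i+1}_{\ur}(k(X)/k,\Z/p\Z(i))$ consists of the classes unramified at all divisorial valuations of $k(X)/k$. It contains the constant classes and is contained in $H^{i+1,i}_{\ur}(X)$, so the corollary follows.
\end{proof}

\end{document}
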